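# Swan's identity types from a single lifting problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swan constructs identity types by factoring the constant-path map as a cofibration followed by a trivial fibration. His main theorem says that this gives a stable functorial choice of very good path objects, without assuming connections or a 3-for-2 property. We give a short proof. It rests on one lemma, about the map that sends a path to its source and the image of its target. Two degenerate cases of this map supply the fibration structures. One lifting problem against a third case makes reflexivity a trivial cofibration. No deformation retracts are needed, and the argument works for a path endofunctor on any category with pullbacks.

## 1. Introduction

Van den Berg and Garner [3] model identity types using an algebraic weak factorisation system (awfs), or a slightly weaker structure, with a Frobenius property and a *stable functorial choice of very good path objects*. Swan [15, Theorem 5.19] constructs such a choice from two awfs's and an interval. His theorem covers the Bezem–Coquand–Huber (BCH) cubical sets, which have neither connections nor diagonals. The difficulty is to show, functorially, that the reflexivity map is a trivial cofibration.

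**Known proofs.** The only proof I know of the full theorem is Swan's. He defines structured homotopies, structured strong deformation retracts, and their morphisms. He then shows that reflexivity is a strong deformation retract, exhibits it as a retract of a pushout product, and shows that this pushout product is a trivial cofibration. Each step carries its own functoriality claim [15, 5.8 and 5.13–5.18].

The related arguments fall into three groups.

- With connections, the contraction can be written down explicitly. See Cohen–Coquand–Huber–Mörtberg [9, §9.1], Orton–Pitts [13], Frumin–van den Berg [10] and [15, §6]. Particular models without connections are treated in [4] and [1].
- Without functoriality, the key step is a cancellation property of cylindrical premodel structures. Such properties are proved by Cavallo and Sattler [8, §3], again through strong deformation retracts.
- Cavallo [7] gives a different construction. It also passes through deformation retracts, and it needs a fibred awfs, which excludes BCH cubical sets. Gambino–Larrea [11] and Awodey–Hua [2] use the path object itself, but require normal fibrations.

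**What is new.** The construction and the theorem are Swan's. The contribution here is the proof, which derives all the required structure from one map. For composable maps $E\xrightarrow{g}B\xrightarrow{q}A$, it is

$$\Phi_{g,q}\colon P_AE\longrightarrow E\times_AB,\qquad \gamma\longmapsto(\gamma_0,\;g\gamma_1),$$

where $P_AE$ is the object of paths in the fibres of $qg$. This removes the categories of structured homotopies and deformation retracts, the lemmas passing into and out of them, and the retract argument. The whole argument is Section 3.

The proof also gives a more general statement, Theorem 1. That statement assumes no monoidal structure, no colimits and no left adjoint to the path functor, and it needs path lifting at only one endpoint. Swan's theorem follows by transposing one of his axioms (Section 4).

The ingredients are classical. Axioms on Leibniz maps of a functorial cylinder or cocylinder come from Gambino–Sattler [12]; see also [7]. In a category of fibrant objects [6], the analogue of our lemma would follow from 3-for-2, which is not available here. If our filler is unfolded, it performs the familiar contraction followed by transport. The saving is that closure of lifting properties under composition and pullback does this for us, so the contraction never has to be constructed or shown to be functorial.

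## 2. Definitions and statement

### Structured maps

Let $\mathbb C$ be a category with pullbacks. A *pre-ams* on $\mathbb C$ is a morphism of awfs's $\xi\colon(C^t,F)\to(C,F^t)$. Thus each map $h$ factors functorially as $Fh\circ C^th$ through an object $Kh$, and as $F^th\circ Ch$ through an object $Mh$. We use the following structured maps, the first three exactly as in [15].

- A *fibration* is an algebra for the monad $F$.
- A *cofibration* is a coalgebra for the copointed endofunctor $C$.
- A *trivial cofibration* is a coalgebra for the copointed endofunctor $C^t$. Explicitly, it is a map $j\colon X\to B$ with a map $s\colon B\to Kj$ such that
  $$Fj\circ s=1_B,\qquad s\circ j=C^tj. \tag{1}$$
  A morphism is a square $(u,v)\colon j\to j'$ with $K(u,v)\circ s=s'\circ v$.
- An *acyclic map* is a map $q$ with a chosen diagonal filler for every square from a cofibration to $q$, naturally in morphisms of cofibrations. A morphism of acyclic maps is a square that preserves the chosen fillers.

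When we say that a map "is" a fibration, is acyclic, and so on, we mean that it is given such a structure. An assignment is *functorial* if morphisms of the given data induce morphisms of the resulting structures.

We use two basic facts about awfs's [5, §§2–3], [14]. All the assignments in them are functorial.

**(S1)** For every map $h$, the map $Ch$ is a cofibration, $Fh$ is a fibration, and $F^th$ is an $F^t$-algebra. Every $F^t$-algebra is both a fibration and an acyclic map.

**(S2)** Fibrations include the identities and are closed under composition and pullback. The same holds for acyclic maps.

In (S1), the fibration structure on an $F^t$-algebra comes from $\xi$. The acyclic structure is the canonical filler $a\circ M(u,v)\circ s$ of a square $(u,v)$, where $a$ and $s$ are the algebra and coalgebra structures. For acyclic maps, (S2) is the usual argument: one lifts against a composite in two stages, and against a pullback by its universal property.

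The awfs $(C,F^t)$ is *pullback stable* if, whenever a square $h\to h'$ is a pullback, so is the induced square $F^th\to F^th'$.

**Definition** ([3]; [15, Definition 3.1]). A *functorial choice of very good path objects* assigns to each fibration $f\colon X\to Y$, functorially, a factorisation of the diagonal $X\to X\times_YX$ as a trivial cofibration followed by a fibration. It is *stable* if every morphism of fibrations that is a pullback square induces a pullback square between the second factors.

### Paths

A *path functor* is an endofunctor $P$ of $\mathbb C$ with natural transformations $\rho\colon1\to P$ and $e_0,e_1\colon P\to1$ such that $e_0\rho=e_1\rho=1$. We describe maps using generalised elements, writing $\gamma_i$ for $e_i\gamma$ and $g\gamma$ for $(Pg)\gamma$. For $g\colon E\to B$ define

$$\begin{aligned}
\lambda_g&\colon PE\to E\times_BPB, & \gamma&\mapsto(\gamma_0,\;g\gamma),\\
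\beta_g&\colon PE\to E\times_BPB\times_BE, & \gamma&\mapsto(\gamma_0,\;g\gamma,\;\gamma_1).
\end{aligned}$$

For $f\colon X\to Y$, let $P_YX=Y\times_{PY}PX$ be the pullback of $Pf$ along $\rho_Y$. Since $\rho_Y$ is monic, this is the subobject of $PX$ consisting of the paths $\gamma$ for which $f\gamma$ is constant. The diagonal factors as

$$X\xrightarrow{\ r_f\ }P_YX\xrightarrow{\ p_f\ }X\times_YX,\qquad r_f(x)=\rho x,\quad p_f(\gamma)=(\gamma_0,\gamma_1).$$

Swan's identity type is $\mathrm{Id}_Y(X)=Mr_f$.

**Theorem 1.** *Let $\mathbb C$ be a category with pullbacks, a pre-ams and a path functor. Suppose that, functorially,*

- **(H1)** *if $g$ is a fibration, then $\lambda_g$ is an $F^t$-algebra;*
- **(H2)** *if $q$ is a fibration, then so is $\beta_q$;*
- **(H3)** *if $q$ is acyclic, then so is $\beta_q$.*

*Then*

$$X\xrightarrow{\ Cr_f\ }\mathrm{Id}_Y(X)\xrightarrow{\ p_f\circ F^tr_f\ }X\times_YX \tag{2}$$

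*is a functorial choice of very good path objects. If $P$ preserves pullbacks and $(C,F^t)$ is pullback stable, then this choice is stable.*

## 3. The proof

**Lemma 2.** *Let $g\colon E\to B$ be a fibration and $q\colon B\to A$ a map, and consider*

$$\Phi_{g,q}\colon P_AE\to E\times_AB,\qquad\gamma\mapsto(\gamma_0,\;g\gamma_1).$$

*If $q$ is a fibration, then so is $\Phi_{g,q}$. If $q$ is acyclic, then so is $\Phi_{g,q}$. Both assignments are functorial in $(g,q)$.*

*Proof.* Factor $\Phi_{g,q}$ as

$$P_AE\xrightarrow{\ \gamma\,\mapsto\,(\gamma_0,\,g\gamma)\ }E\times_BP_AB\xrightarrow{\ (x,\,\omega)\,\mapsto\,(x,\,\omega_1)\ }E\times_AB.$$

The first map is the pullback of $\lambda_g$ along the inclusion $E\times_BP_AB\to E\times_BPB$, because $\gamma$ lies in $P_AE$ exactly when $g\gamma$ lies in $P_AB$.

The second map is the pullback of $\beta_q$ along $(x,b)\mapsto(gx,\rho qb,b)$. Indeed, an element of that pullback is a pair $(x,b)$ together with a path $\omega$ from $gx$ to $b$ such that $q\omega$ is constant.

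By (H1) and (S1), $\lambda_g$ is both a fibration and acyclic. The claims now follow from (H2) or (H3), together with (S2). They are functorial because these facts are, and because the two pullback squares are natural in $(g,q)$. ∎

*Proof of Theorem 1.* Let $f\colon X\to Y$ be a fibration. Write

$$B=\mathrm{Id}_Y(X),\qquad j=Cr_f\colon X\to B,\qquad t=F^tr_f\colon B\to P_YX.$$

By (S1), $j$ is a cofibration, and $t$ is both a fibration and acyclic. We apply Lemma 2 three times.

**Step 1.** The map $\Phi_{1_X,f}=p_f$ is a fibration. Hence so is $p_ft$, the second map in (2).

**Step 2.** The map $\Phi_{f,1_Y}=e_0\colon P_YX\to X$ is acyclic. Hence so is $q=e_0t\colon B\to X$. Also $qj=e_0r_f=1_X$.

**Step 3.** Factor $j=gd$, where $d=C^tj\colon X\to E$ and $g=Fj\colon E\to B$. Since $g$ is a fibration and $q$ is acyclic, $\Phi_{g,q}$ is acyclic. Consider the square

$$\begin{array}{ccc}
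X & \xrightarrow{\quad r_{qg}\,d\quad} & P_XE\\[4pt]
{\scriptstyle j}\big\downarrow & & \big\downarrow{\scriptstyle\Phi_{g,q}}\\[4pt]
B & \xrightarrow[\quad(dq,\;1_B)\quad]{} & E\times_XB.
\end{array} \tag{3}$$

The bottom map is well defined because $(qg)(dq)=qjq=q$. Both composites around the square equal $(d,j)$. Let $H\colon B\to P_XE$ be the chosen filler, and put $s=e_1H$. The second component of the lower triangle says that $gs=1_B$. The upper triangle gives $sj=e_1r_{qg}d=d$. These are the equations (1), so $j$ is a trivial cofibration.

**Functoriality.** The square (3) is built from $f$ using only $P$, pullbacks and the two functorial factorisations, so it is natural in $f$. The structures on $p_ft$ and $\Phi_{g,q}$, and the cofibration structure on $j$, come from (S1), (S2) and Lemma 2, so they are functorial in $f$.

A morphism of fibrations $f\to f'$ therefore induces a morphism of cofibrations $(u,v)\colon j\to j'$ and a morphism of acyclic maps $(w,z)\colon\Phi_{g,q}\to\Phi_{g',q'}$, which commute with the two squares (3). Both $wH$ and $H'v$ are the chosen filler of the resulting square $j\to\Phi_{g',q'}$, so they are equal. The map $w$ is the restriction of $P(K(u,v))$, so applying $e_1$ gives $K(u,v)\,s=s'v$. Thus $(u,v)$ is a morphism of trivial cofibrations.

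**Stability.** Suppose that $f\to f'$ is a pullback square. Since $P$ preserves pullbacks and $\rho$ is natural,

$$P_YX=Y\times_{PY}PX\;\cong\;Y\times_{PY'}PX'\;\cong\;Y\times_{Y'}P_{Y'}X'.$$

So $X\to P_YX\to X\times_YX$ is the base change of $X'\to P_{Y'}X'\to X'\times_{Y'}X'$ along $Y\to Y'$. Hence the squares $r_f\to r_{f'}$ and $p_f\to p_{f'}$ are pullbacks. By pullback stability, so is $t\to t'$. Pasting the last two shows that $p_ft\to p_{f'}t'$ is a pullback. ∎

## 4. Swan's theorem

Write $\hat\otimes$ for the pushout product and $\widehat{\hom}$ for the pullback hom.

**Corollary 3** (Swan [15, Theorem 5.19]). *Let $\mathbb C$ be finitely complete and finitely cocomplete, with a symmetric monoidal product $\otimes$ that preserves colimits and whose unit is terminal. Let $\delta_0,\delta_1\colon1\to\mathbb I$ be an interval such that $-\otimes\mathbb I$ has a right adjoint $P$, and put $\partial=[\delta_0,\delta_1]$. Let $\xi\colon(C^t,F)\to(C,F^t)$ be a pre-ams with $(C,F^t)$ pullback stable. Suppose that, functorially,*

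- **(Axiom 5.5)** *if $m$ is a cofibration, then so is $m\mathbin{\hat\otimes}\partial$;*
- **(Axiom 5.6)** *if $f$ is a fibration, then $\widehat{\hom}(\delta_i,f)$ is an $F^t$-algebra for $i=0,1$;*
- **(Axiom 5.7)** *if $f$ is a fibration, then so is $\widehat{\hom}(\partial,f)$.*

*Then the objects $\mathrm{Id}_Y(X)$ carry the structure of a stable functorial choice of very good path objects.*

*Proof.* The maps $\mathbb I\to1$ and $\delta_0,\delta_1$ make $P$ a path functor. It preserves pullbacks because it is a right adjoint. We have $\lambda_f=\widehat{\hom}(\delta_0,f)$. Since $V\otimes(1+1)\cong V+V$, we also have $\beta_f=\widehat{\hom}(\partial,f)$. So (H1) is Axiom 5.6 for $i=0$, and (H2) is Axiom 5.7.

Hypothesis (H3) is the transpose of Axiom 5.5. Let $m\colon U\to V$ and $q\colon B\to A$. A square $m\to\beta_q$ is the same thing as a square $m\mathbin{\hat\otimes}\partial\to q$: each consists of a map $U\otimes\mathbb I\to B$, two maps $V\to B$ and a map $V\otimes\mathbb I\to A$, compatible with one another. In both cases a filler is a map $V\otimes\mathbb I\to B$ that extends the first three maps and lifts the last. This correspondence is natural in $m$ and $q$. So if $q$ is acyclic, its chosen fillers against the cofibrations $m\mathbin{\hat\otimes}\partial$ make $\beta_q$ acyclic, functorially in $q$. Now apply Theorem 1. ∎

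## 5. Complements

Nothing in this section is needed above.

### Swan's two other existence theorems

The same three steps prove both.

**Other factorisations.** Apart from stability, we used only that $r_f=tj$ functorially, with $j$ a cofibration and $t$ an $F^t$-algebra. In [15, Theorem 6.5], $r_f$ is instead factored using a left awfs $(C_1,F_1^t)$ on which $(C,F^t)$ is algebraically free, and $F_1^t$ is assumed to be a monad. Then $C_1r_f$ is a $C_1$-coalgebra, hence a cofibration. The multiplication makes $F_1^tr_f$ an algebra for the pointed endofunctor $F_1^t$. By the definition of algebraic freeness, it is then an $F^t$-algebra. So the proof applies unchanged.

**Structured weak equivalences.** In [15, Theorem 4.13] there is no interval, but $(C,F^t)$ is again pullback stable. One is given structured weak equivalences with a functorial 3-for-2 operator. Functorially, $F^t$-algebras are weak equivalences, and fibrations that are weak equivalences are $F^t$-algebras. One is also given a stable functorial factorisation $p_fr_f$ of the diagonal of each fibration, with $r_f$ a weak equivalence and $p_f$ a fibration. Swan's proof in this setting is already short, and we note only that ours covers it too.

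Read "acyclic" as "$F^t$-algebra", and put $\Phi_{g,q}=(1_E\times_Ag)\circ p_{qg}$. For fibrations $g$ and $q$, this is a composite of fibrations. If $q$ is an $F^t$-algebra, so is its pullback $\pi\colon E\times_AB\to E$. Since $\pi\,\Phi_{g,q}\,r_{qg}=1_E$, the 3-for-2 operator makes $\Phi_{g,q}$ a weak equivalence, and hence an $F^t$-algebra. So Lemma 2 holds, and Steps 1–3 and the functoriality argument apply.

For stability, let $f\to f'$ be a pullback square. The square $p_f\to p_{f'}$ is a pullback by hypothesis, and the square between the diagonals is also a pullback. Hence so is $r_f\to r_{f'}$, and we conclude as before.

### None of the three axioms can be dropped

Take $\mathbb C=\mathbf{Set}$ with the cartesian product. Consider the three standard awfs's that factor a map $X\to Y$ as follows.

- **(a)** $X=X\to Y$. The left maps are the isomorphisms, and every map is a right map.
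- **(b)** $X\to X+Y\to Y$. The right maps are the split epimorphisms.
- **(c)** $X\to Y=Y$. Every map is a left map, and the right maps are the isomorphisms.

The maps $X\to X+Y\to Y$ give morphisms of awfs's (a) → (b) → (c), and (b) and (c) are pullback stable. Let $f$ be the map from a two-element set $X$ to a point.

| $(C^t,F)$ | $(C,F^t)$ | $\mathbb I$ | Axioms that hold | Why (2) fails for $f$ |
|---|---|---|---|---|
| (a) | (b) | $1$ | 5.6, 5.7 | $j\colon X\to X+X$ is not invertible |
| (a) | (c) | $1+1$ | 5.5, 5.7 | $j\colon X\to X\times X$ is not invertible |
| (b) | (c) | $1$ | 5.5, 5.6 | $p_ft\colon X\to X\times X$ has no section |

Axiom 5.5 holds when $(C,F^t)$ is (c), since all maps are then cofibrations and all squares are morphisms. Dually, Axiom 5.7 holds when $(C^t,F)$ is (a). Axiom 5.6 holds when $\mathbb I=1$, since $\widehat{\hom}(\delta_i,f)$ is then invertible. So every proof of Corollary 3 must use all three axioms. In ours they enter only through Lemma 2.
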